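# A game proof of the Komlós bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that every real matrix $A$ with columns of Euclidean norm at most one has a signing $\varepsilon$ with $\|A\varepsilon\|_\infty<9\pi$. Two players choose the signs. We draw the starting point and the assignment of turns at random, with probability proportional to the value of the game. One player keeps the outcome in a cube, while the other makes every expected sign equal to $\pm\frac13$. The proof rests on one application of Cauchy–Schwarz and on the identity $\max\{a,b\}+\min\{a,b\}=a+b$.

## 1. Introduction

For $A\in\mathbb R^{m\times n}$, let $\operatorname{disc}(A)=\min_{\varepsilon\in\{\pm1\}^n}\|A\varepsilon\|_\infty$.

**Theorem 1.** *If every column of $A$ has Euclidean norm at most one, then $\operatorname{disc}(A)<9\pi$.*

Since $9\pi<29$, this implies, for all $m$ and $n$, the main theorem of Ercan [6]:
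$$\operatorname{disc}(A)\le 2395\Bigl(1+\log_+\frac n9\Bigr)^{1/4}+2\sqrt2 .$$
Section 2 contains the whole proof of Theorem 1 and uses no result from the literature. Section 3 recovers the bounds of [6] for arbitrary starting points.

### Previous results

Komlós conjectured that $\operatorname{disc}(A)$ is bounded by an absolute constant. Banaszczyk [3] proved $O(\sqrt{\log n})$. Bansal and Jiang [5] proved $O((\log n)^{1/4}(\log\log n)^{7/4})$, and Ercan [6] removed the $\log\log n$ factor.

Guo, Fang and Lu [8] then proved the conjecture with constant $3\sqrt{2\pi}$, and later gave an algorithmic proof [9]. Bandeira [4] and Akbas and Sra [1] simplified the first of these arguments. The constant was lowered to $6.9013$ in [1] and to below $6.84$ in [7].

The simplest earlier proofs we know are the following.

- Karingula and Lovett [11] give an elementary proof with constant $36$. It repeatedly splits a distribution into two layers.
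- Hollom [10] gives a version of that proof with constant $18\sqrt3$.
- Akbas and Sra [1, Lemma 2.5] give a related induction on convex sets. Combined with the derivative estimate in the same paper, it yields $3\pi$.

All three start from a nearly translation-invariant density and lift it $n$ times, adding a coordinate each time. They prove a stability statement, that near-invariance survives each lift. They then descend through the lifts to recover the signs.

### What is new

The contribution is a simpler proof, not a better bound. We observe that the weights obtained by iterating the Karingula–Lovett splitting are the values of a game on $\{\pm1\}^n$. Starting from the game removes three parts of the earlier arguments.

1. **The stability statement.** We need a translation estimate only for one explicit density, and we never propagate it. Its role is taken by the fact that lowering the payoff of a game cannot raise its value.
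2. **The chain of lifts.** There is no induction over distributions or convex sets in growing dimension. We define one probability distribution by one formula.
3. **The descent.** We do not pull back measures or convex combinations as in [10, 11], and we do not need the concavity and second-moment identity for chord lengths used in [1]. An optimal strategy keeps the outcome in the cube automatically.

The proof of Theorem 1 also needs no discretization or limiting argument. Its combinatorial part does not involve translations at all, so it applies in a more general setting (Section 4).

### What is borrowed

The use of a nearly invariant density to obtain a full signing is due to [8]. The cosine density comes from Smirnov and Vershynin [16]. The max/min weights, and the idea of steering a mean with a flexible third of the mass, come from [11].

For $0/1$ payoffs, Lemma 2(a) below is the count of order-shattered sets of Anstee, Rónyai and Sali [2]. It appears in game form in [15], and a similar identity underlies random-turn games [14].

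## 2. The proof

### The game

Let $F:\{\pm1\}^n\to\mathbb R$ and $J\subseteq[n]$. Two players, who both know $F$ and $J$, openly choose signs $\sigma_1,\dots,\sigma_n$ in this order. Min chooses $\sigma_j$ if $j\in J$, and Max chooses it otherwise. The payoff to Max is $F(\sigma)$. The *value* of the game is
$$\operatorname{val}(F,J)=Q_1Q_2\cdots Q_nF,\qquad 
Q_j=\begin{cases}\min_{\sigma_j=\pm1}&\text{if } j\in J,\\ \max_{\sigma_j=\pm1}&\text{if } j\notin J.\end{cases}$$

Put $V_j=Q_{j+1}\cdots Q_nF$, a function of $\sigma_1,\dots,\sigma_j$. Max *plays optimally* if at each of her turns $j$ she chooses $\sigma_j$ to maximize $V_j$, taking $+1$ in a tie. Since $V_{j-1}=Q_jV_j$, we then have $V_0\le V_1\le\dots\le V_n$ along the play. So if Max plays optimally,
$$F(\sigma)\ge\operatorname{val}(F,J)\quad\text{whatever Min does.}\tag{1}$$

**Lemma 2.** *Let $\sigma^{(j)}$ denote $\sigma$ with its $j$th sign flipped. For every $F$ and every $j\in[n]$,*

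$$\text{(a)}\quad\sum_{J\subseteq[n]}\operatorname{val}(F,J)=\sum_\sigma F(\sigma),$$

$$\text{(b)}\quad\sum_{J\ni j}\operatorname{val}(F,J)\ge\frac12\sum_\sigma\min\{F(\sigma),F(\sigma^{(j)})\}.$$

*Proof.* (a) Since $\max\{a,b\}+\min\{a,b\}=a+b$, summing $Q_1\cdots Q_nF$ over the two choices of $Q_1$ gives $\sum_{\sigma_1}Q_2\cdots Q_nF$. Now sum over the two choices of $Q_2$, and so on.

(b) Let $G(\sigma)=\min\{F(\sigma),F(\sigma^{(j)})\}$. Since $G\le F$, we have $\operatorname{val}(G,J)\le\operatorname{val}(F,J)$. Since $G$ does not depend on $\sigma_j$, its value does not depend on who owns turn $j$. Hence
$$\sum_{J\ni j}\operatorname{val}(F,J)\ge\sum_{J\ni j}\operatorname{val}(G,J)=\frac12\sum_{J\subseteq[n]}\operatorname{val}(G,J).$$
Apply (a) to $G$. ∎

### The payoff

Let $K=(-\frac\pi2,\frac\pi2)^m$. Define
$$f(y)=\prod_{i=1}^m\frac2\pi\cos^2y_i\quad\text{for }y\in K,\qquad f(y)=0\quad\text{otherwise}.$$
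This is an even, continuously differentiable probability density on $\mathbb R^m$.

**Lemma 3.** *For every $v\in\mathbb R^m$,*
$$\int\min\{f(y+v),f(y-v)\}\,dy\ge1-2\|v\|_2 .$$

*Proof.* Let $X$ have density $f$. The variables $\tan X_i$ are independent, with mean $0$ and variance $\frac2\pi\int_{-\pi/2}^{\pi/2}\sin^2t\,dt=1$. By Cauchy–Schwarz,
$$\int|v\cdot\nabla f|=2\,\mathbb E\Bigl|\sum_iv_i\tan X_i\Bigr|\le2\|v\|_2 .$$
Since $f(y+v)-f(y-v)=\int_{-1}^1v\cdot\nabla f(y+sv)\,ds$, it follows that $\int|f(y+v)-f(y-v)|\,dy\le4\|v\|_2$. Now use $\min\{a,b\}=\frac12(a+b-|a-b|)$. ∎

### Proof of Theorem 1

Let $v_1,\dots,v_n$ be the columns of $A/6$, so that $\|v_j\|_2\le\frac16$. For a starting point $y\in\mathbb R^m$, consider the payoff
$$F_y(\sigma)=f\Bigl(y+\sum_j\sigma_jv_j\Bigr).$$

**Step 1: choose a game at random.** Draw a pair $(Y,J)$, with $Y\in\mathbb R^m$ and $J\subseteq[n]$, from the density
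$$w(y,J)=2^{-n}\operatorname{val}(F_y,J)\ge0 .$$
By Lemma 2(a), $\sum_Jw(y,J)=2^{-n}\sum_\sigma F_y(\sigma)$. As a function of $y$, this is an even probability density with bounded support. So $w$ has total mass one, and $\mathbb EY=0$.

By Lemma 2(b), a translation of $y$ in each of the $2^n$ terms, and Lemma 3,
$$p_j:=\mathbb P(j\in J)\ \ge\ \frac12\int\min\{f(y+v_j),f(y-v_j)\}\,dy\ \ge\ \frac13 .\tag{2}$$

**Step 2: play it.** In the game $(F_Y,J)$, let Max play optimally. Her moves are measurable, because each compares two continuous functions of $Y$. We specify Min's moves for $j=1,\dots,n$ in turn.

Suppose the random signs $\sigma_1,\dots,\sigma_{j-1}$ have been defined. Max's strategy then defines $\sigma_j$ on the event $\{j\notin J\}$. Put
$$c_j=\mathbb E\bigl[\sigma_j\mathbf 1_{\{j\notin J\}}\bigr],\qquad 
\varepsilon_j=\begin{cases}+1&\text{if }c_j\ge0,\\-1&\text{if }c_j<0.\end{cases}$$
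The expectation is over all the randomness, so $c_j$ and $\varepsilon_j$ are deterministic. By (2), $|c_j|\le\frac23$, and therefore $|\varepsilon_j/3-c_j|\le\frac13\le p_j$.

On the event $\{j\in J\}$, let Min play a fresh independent random sign with mean $(\varepsilon_j/3-c_j)/p_j\in[-1,1]$. Then
$$\mathbb E\sigma_j=c_j+\Bigl(\frac{\varepsilon_j}3-c_j\Bigr)=\frac{\varepsilon_j}3 .$$

**Step 3: take expectations.** The game was drawn with density proportional to its value, so its value is almost surely positive. By (1), $F_Y(\sigma)>0$ almost surely, which means that $Y+\sum_j\sigma_jv_j\in K$. Taking expectations coordinate by coordinate gives
$$\frac{A\varepsilon}{18}=\frac13\sum_j\varepsilon_jv_j=\mathbb E\Bigl[Y+\sum_j\sigma_jv_j\Bigr]\in K .$$
Hence $\|A\varepsilon\|_\infty<18\cdot\frac\pi2=9\pi$. ∎

## 3. Arbitrary starting points

Ercan [6] also rounds an arbitrary fractional colouring. Such a statement follows from Theorem 1 by the standard argument of Lovász, Spencer and Vesztergombi [12], which we include for completeness.

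**Corollary 4.** *Let $A$ be as in Theorem 1 and let $b\in[-1,1]^n$. There is $\varepsilon\in\{\pm1\}^n$ with $\|A(\varepsilon-b)\|_\infty\le18\pi$ and with $\varepsilon_j=b_j$ whenever $|b_j|=1$.*

*Proof.* Put $x=(b+\mathbf 1)/2\in[0,1]^n$. Suppose first that $x\in2^{-k}\mathbb Z^n$ for some $k\ge1$. Apply Theorem 1 to the columns $j$ for which $2^kx_j$ is odd, and add $2^{-k}$ times the resulting signs to those coordinates. The new point lies in $[0,1]^n\cap2^{-(k-1)}\mathbb Z^n$. Coordinates equal to $0$ or $1$ are unchanged, and $Ax$ moves by at most $9\pi2^{-k}$ in the maximum norm.

Repeating this for $k-1,\dots,1$ gives $z\in\{0,1\}^n$ with $\|A(z-x)\|_\infty\le9\pi$.

For general $x$, apply the above to $2^{-k}\lfloor2^kx\rfloor$ for each $k$. Some $z$ occurs for infinitely many $k$, and it satisfies the same conclusions for $x$. Take $\varepsilon=2z-\mathbf 1$. ∎

Since $18\pi<57$ and no coordinate remains fractional, this gives the completion bound of [6, Corollary 1.3]. It also gives a colouring meeting the bounds of [6, Theorem 1.2] at every depth at once.

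## 4. Translations are not needed

The signing lemmas of [1, 11] concern a distribution and its translates, that is, additive noise. Lemma 2 and Step 2 use no such structure. They apply to any randomized approximation of a signed sum that hides each individual sign, in any norm. This is in the spirit of the link between discrepancy and privacy found by Muthukrishnan and Nikolov [13].

**Proposition 5.** *Let $A\in\mathbb R^{m\times n}$, and let $\|\cdot\|$ be any norm on $\mathbb R^m$. Let $\tau$ be uniform on $\{\pm1\}^n$, and let $Z$ be a random vector with $\|Z-A\tau\|\le r$ almost surely. Suppose that, for each $j$, every rule for guessing $\tau_j$ from $Z$ and $(\tau_k)_{k\ne j}$ errs with probability at least $\frac13$. Then $\|A\varepsilon\|\le6r$ for some $\varepsilon\in\{\pm1\}^n$.*

*Proof.* Use the payoff $F_z(\sigma)=\mathbb P(\tau=\sigma\mid Z=z)$. Almost surely, $F_Z(\sigma)>0$ implies $\|Z-A\sigma\|\le r$. By Lemma 2(a), $\operatorname{val}(F_z,\cdot)$ is a probability distribution on subsets of $[n]$. Given $Z=z$, draw $J$ from it.

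The right side of Lemma 2(b) is the error probability, conditional on $Z=z$, of the best guess of $\tau_j$. Hence $\mathbb P(j\in J)\ge\frac13$ for every $j$. Step 2 and (1) now give a random $\sigma$ and a signing $\varepsilon$ with $\mathbb E\sigma=\varepsilon/3$ and $\|Z-A\sigma\|\le r$ almost surely. Since $\mathbb E\tau=0$,
$$\tfrac13\|A\varepsilon\|=\|\mathbb E(A\sigma-A\tau)\|\le2r .\qquad∎$$
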